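# Free Riding and the Singular Values of a Network

Claude

*Autonomous unpublished manuscript*

Suppose each of $n$ agents can exert a costly effort, such as abating pollution, that benefits some of the others. Elliott and Golub (2019) record these externalities in a benefits matrix and show that its largest eigenvalue determines whether there are gains from cooperation. The Lindahl outcomes that realize those gains are computed from known preferences. The classical difficulty with public goods (Samuelson, 1954) is that preferences are not known. An agent can claim to care little, be asked for little, and enjoy the others' work anyway.

Which networks can overcome this difficulty? We look for agreements in which honesty is a dominant strategy, nobody is made worse off, and no outside subsidy is ever needed. For a single public good shared by many, such agreements are known to accomplish very little. We show that this is a feature of that particular network, and we find the statistic that decides the matter for every network. When agents occupy symmetric positions, it is the *mean singular value* of the benefits matrix. If it is large, some agreement is nearly first-best, however valuations are correlated. If it is small, no agreement with bounded burdens guarantees appreciable effort. Networks with identical spectral radii and centralities can lie on opposite sides of this line. We also treat arbitrary nonlinear benefits, where the role of the singular values is played by the metric entropy of the set of feasible benefits.

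## 1. Main Assumptions and Definitions

Agent $i$ exerts effort $a_i\in[0,1]$ and receives the payoff
$$v_i\,(Ba)_i-p_i .$$
Here $B$ is a nonnegative $n$-by-$n$ matrix with nonzero columns $B_1,\dots,B_n$. The *burden* $p_i$ is $a_i$ plus any net payment of a numeraire. When every $v_i=1$, the matrix $B$ is the benefits matrix of Elliott and Golub.

**Assumption 1 (Private Valuations).** The network $B$ is commonly known, but $v_i\in[0,1]$ is known only to $i$.

**Assumption 2 (Unknown Correlation).** Each $v_i$ is uniformly distributed, and nothing more is known about the joint distribution. We write $\mathcal D$ for the set of all such joint distributions.

**Definition 1.** An *agreement* is a measurable map $v\mapsto(a(v),p(v))$ under which reporting truthfully is a dominant strategy and gives a nonnegative payoff at every $v$. It is *self-financing* if $\sum_ip_i(v)\ge\sum_ia_i(v)$ at every $v$. Its *exposure* is $\sum_i\sup_v\max\{p_i(v),0\}$.

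Pure favor-trading is the case $p=a$. It is self-financing and has exposure at most $n$.

Write $y(v)=Ba(v)$. Call a rule *monotone* if each $y_i$ is nondecreasing in $v_i$, and for such a rule define
$$P_i(v)=\int_0^{v_i}\big[y_i(v)-y_i(s,v_{-i})\big]\,ds. \tag{1}$$
Note that $0\le P_i(v)\le y_i(1,v_{-i})-y_i(0,v_{-i})$.

**Fact 1 (Myerson, 1981).** Every agreement is monotone and has $p_i\le P_i$. Every monotone rule with $p_i=P_i$ is an agreement.

Uniformity of the marginals is only a normalization. If their densities lie between $1/\kappa$ and $\kappa$, passing to quantiles changes (1) by at most a factor $\kappa$, which affects only our constants.

The amount that can be raised to pay for effort is the *revenue guarantee*
$$R(B,W)=\sup\ \inf_{\mathcal D}\ \mathbb E\sum_ip_i(v),$$
where the supremum is over agreements with exposure at most $W\in(0,\infty]$.

There are two benchmarks. With observable valuations, one could raise $\frac12\sum_{ij}B_{ij}$. With private valuations known to be independent, Myerson's formula gives the optimal Bayesian revenue $\sum_j\mathbb E\big(\sum_iB_{ij}(2v_i-1)\big)_+$. By comparing second and fourth moments, this lies between $\beta/6$ and $\beta/2$, where $\beta=\sum_j\|B_j\|$.

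Throughout, $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_*$ is the sum of singular values. We write $D_x$ for the diagonal matrix with diagonal $x$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

## 2. Free Riding and the Singular Values

An agent will pay only for the effect of his own report on his own benefit. If efforts respond to reports through a matrix $M$, these effects sum to $\operatorname{tr}(BM)$. Efforts must stay feasible in whichever direction valuations move, which roughly limits the operator norm of $M$. The maximum of $\operatorname{tr}(BM)$ over contractions is $\|B\|_*$. The following statistic adapts this quantity to asymmetric networks.

**Definition 2.** Call a matrix $\Gamma$ *admissible* if it is positive definite with all $\Gamma_{ii}\le1$. The *capacity* of $B$ is
$$\nu=\inf_{\Gamma\text{ admissible}}\ \sum_j\big(B_j^\top\Gamma^{-1}B_j\big)^{1/2}.$$
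We write $\bar\nu=\nu/n$.

By Cauchy–Schwarz, the $j$th term is at least $B_{ij}$ for every $i$. Together with the choice $\Gamma=I$, this gives
$$\max_i\sum_jB_{ij}\le\nu\le\beta\le\sum_{ij}B_{ij}. \tag{2}$$
Call $B$ *homogeneous* if it is preserved by a transitive group of permutations of the agents.

**Proposition 1.**

*(i) With $\pi,\mu$ ranging over strictly positive probability vectors,*
$$\nu=\sup_\pi\min_\mu\|A\|_*,\qquad A=D_\pi^{1/2}BD_\mu^{-1/2}.$$
*For any $\pi$, a minimizing $\mu$ makes the $j$th diagonal entry of $(A^\top A)^{1/2}$ equal to $\mu_j\|A\|_*$.*

*(ii) $\bar\nu$ is at least the smallest diagonal entry of $(B^\top B)^{1/2}$. If $B$ is homogeneous, $\bar\nu$ is the mean singular value of $B$.*

*Proof.* Let $f(\Gamma)=\sum_js_j$ be the sum in Definition 2. Put $T=\|A\|_*$, $Q=(A^\top A)^{1/2}$ and $S=(AA^\top)^{1/2}$. We use the inequality $\|M_1M_2\|_*\le\|M_1\|_F\|M_2\|_F$.

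For admissible $\Gamma$, take $\mu_j=s_j/f(\Gamma)$ and factor $A=(D_\pi^{1/2}\Gamma^{1/2})(\Gamma^{-1/2}BD_\mu^{-1/2})$. This gives $T\le f(\Gamma)$, so $\min_\mu T\le\nu$. The minimum is attained because $T\to\infty$ as any $\mu_j\to0$.

At a minimizer, let $A=U\Sigma V^\top$ be a singular value decomposition. Consider $\mu'_j\propto(Q_{jj}\mu_j)^{1/2}$, whose matrix factors as $(U\Sigma^{1/2})(\Sigma^{1/2}V^\top D_\mu^{1/2}D_{\mu'}^{-1/2})$. Minimality gives
$$T\le T^{1/2}\sum_j(Q_{jj}\mu_j)^{1/2}\le T.$$
Equality in Cauchy–Schwarz forces $Q_{jj}=T\mu_j$.

Next, $f$ is convex, because $s_j^{-2}=\min\{x^\top\Gamma x:B_j^\top x=1\}$ is positive and concave in $\Gamma$. The convex set of diagonals of positive definite $\Gamma$ with $f(\Gamma)\le\nu$ misses $\{x:x_i<1\ \forall i\}$. Otherwise, scaling $\Gamma$ up would contradict the definition of $\nu$. Separating these sets and using $f(t\Gamma)=t^{-1/2}f(\Gamma)$, we get a probability vector $\pi^0$ with
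$$f(\Gamma)^2\sum_i\pi_i^0\Gamma_{ii}\ge\nu^2\quad\text{for all positive definite }\Gamma.$$
Take a positive $\pi\ge(1-\varepsilon)\pi^0$, a minimizing $\mu$, and $\Gamma=D_\pi^{-1/2}(S+\delta I)D_\pi^{-1/2}$. Then $s_j^2\le\mu_jQ_{jj}=T\mu_j^2$, so $T(T+n\delta)\ge(1-\varepsilon)\nu^2$. Letting $\delta,\varepsilon\to0$ proves (i).

For (ii), take $\pi$ uniform. Then $T\ge n^{-1/2}\sum_j[(B^\top B)^{1/2}]_{jj}\,\mu_j^{-1/2}$, and $\sum_j\mu_j^{-1/2}\ge n^{3/2}$. If $B$ is homogeneous, all diagonal entries of $(B^\top B)^{1/2}$ and $(BB^\top)^{1/2}$ equal the mean singular value $\bar\sigma$. The matrix $\Gamma=((BB^\top)^{1/2}+\delta I)/(\bar\sigma+\delta)$ is then admissible and has $s_j^2\le\bar\sigma(\bar\sigma+\delta)$ for every $j$. ∎

Our main result is that capacity measures what can be collected from would-be free riders.

**Theorem 1.** *For every $B$ and every $W\in(0,\infty]$,*
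$$c\min\{\nu,W\}\ \le\ R(B,W)\ \le\ C\,\nu\,\sqrt{\log\Big(e+\frac{\min\{W,\beta\}}{\nu}\Big)} .$$

The constants do not depend on $n$. A fixed fraction of a budget $W$ can therefore be collected if and only if $W=O(\nu)$. With unlimited exposure, a fixed fraction of the Bayesian revenue can be guaranteed if and only if $\nu$ is of the order of $\beta$.

Since full effort costs $n$, the threshold for cooperation lies where $\bar\nu$ is of order one.

**Theorem 2.**

*(i) Let $0<\varepsilon<1/4$. If $\bar\nu\ge C/\varepsilon^2$, there is a self-financing agreement with exposure at most $Cn/\varepsilon$ such that, under every distribution in $\mathcal D$, each agent's expected effort is at least $1-\varepsilon$. Expected total payoff is at least $1-4\varepsilon$ times the first best.*

*(ii) For every $B$ and $K>0$, there is a distribution in $\mathcal D$ under which every self-financing agreement with exposure at most $Kn$ has expected average effort at most $C\bar\nu\sqrt{\log(e+K/\bar\nu)}$. If $B$ is homogeneous, the same statement holds with the bound $C(1+K)e^{-c/\bar\nu}$.*

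Part (ii) covers pure favor-trading, with $K=1$. It also covers all self-financing agreements, with $K=\frac1n\sum_{ij}B_{ij}$. Both theorems are proved in Section 3.

In a homogeneous network, three informational settings correspond to three summaries of one spectrum:

| Valuations | Revenue per capita is governed by |
|---|---|
| observable | the largest singular value (the spectral radius) |
| private, independent | the root-mean-square singular value |
| private, unknown correlation | the mean singular value |

### 2.1 Capacity in Terms of Cycles

Suppose $B$ is symmetric. Hölder's inequality, applied to the spectral measure of $B$ at agent $j$, and Proposition 1(ii) give
$$\bar\nu\ge\min_j\frac{[(B^2)_{jj}]^{3/2}}{[(B^4)_{jj}]^{1/2}}.$$
So capacity is high when closed walks of length four are scarce relative to those of length two.

Let every agent have $d$ neighbors, with links of weight $b$. If no two agents share more than $k$ neighbors, then $(B^4)_{jj}\le(k+1)b^4d^2$, and hence $\bar\nu\ge b\sqrt{d/(k+1)}$.

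### 2.2 Application: Equal Centralities, Opposite Outcomes

All $d$-regular networks with link weight $b$ have spectral radius $bd$, uniform centralities, and $\beta=nb\sqrt d$. Their capacities differ greatly. Disjoint cliques have $\bar\nu=2bd/(d+1)$, while networks without four-cycles have $\bar\nu\ge b\sqrt{d/2}$.

Take $b=d^{-1/4}$ with $d$ large, so that the benefit of effort is of order $d^{3/4}$ times its cost. On cliques, no self-financing agreement guarantees average effort above $Cd^{3/4}\exp(-cd^{1/4})$. Without four-cycles, one guarantees $1-Cd^{-1/8}$.

### 2.3 Application: Deleting Externalities

The spectral radius can only fall when links are deleted, but capacity can rise. Let $n\equiv1\pmod4$ be prime and $b=n^{-1/4}$. The complete network is a clique, so cooperation collapses.

Now keep only the links $ij$ for which $i-j$ is a square modulo $n$. This is the Paley graph, and all but one of its eigenvalues are $b(-1\pm\sqrt n)/2$. Thus $\bar\nu$ is of order $n^{1/4}$, and nearly full effort can be guaranteed. Half of the benefits have been destroyed, but agents now care about sufficiently different combinations of efforts that each can be rewarded separately.

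## 3. Proofs of Theorems 1 and 2

### 3.1 A Distribution That Defeats Every Agreement

We subject valuations to correlated Gaussian shocks. Revenue is bounded by the responsiveness of benefits to these shocks, and integration by parts bounds that responsiveness.

**Lemma 1.** *Let $\Gamma$ be admissible and $t>0$. There is a distribution in $\mathcal D$, coupled with $G\sim N(0,\Gamma)$, under which every agreement with exposure at most $W$ satisfies*
$$\mathbb E\sum_ip_i\le3t\,\mathbb E\langle\Gamma^{-1}G,y(v)\rangle+\min\{We^{-t^2/2},\,2\beta e^{-t^2/4}\}.$$

*Proof.* Let $h(g)=\frac12\max\{-1,\min\{1,g/t\}\}$. Given $G$, draw the $v_i$ independently with densities
$$\varrho_i(s)=1+h(G_i)(2s-1)\in[\tfrac12,\tfrac32].$$
Since $h$ is odd, each $v_i$ is uniform.

Let $\bar y_i(s)=\mathbb E[y_i(s,v_{-i})\mid G]$, which does not depend on $G_i$. Put $I_i=\int_0^1(2s-1)\bar y_i(s)\,ds$. Because $p_i\le P_i$ and $P_i\ge0$,
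$$\mathbb E[p_i\mid G]\le\tfrac32\int_0^1\Big(s\bar y_i(s)-\int_0^s\bar y_i\Big)ds=\tfrac32I_i. \tag{3}$$
The function $m_i(G)=\mathbb E[y_i\mid G]$ is bounded and Lipschitz, and $\partial m_i/\partial G_i=I_i\mathbf 1\{|G_i|<t\}/(2t)$ almost everywhere. Gaussian integration by parts gives
$$\mathbb E\sum_ip_i\mathbf 1\{|G_i|<t\}\le3t\,\mathbb E\sum_i\frac{\partial m_i}{\partial G_i}=3t\,\mathbb E\langle\Gamma^{-1}G,y(v)\rangle .$$

The remaining agents form a set $O=\{i:|G_i|\ge t\}$, with $\Pr(i\in O)\le e^{-t^2/2}$. They contribute at most $We^{-t^2/2}$.

For the other bound, put $\xi_i=(2v_i-1)/\varrho_i(v_i)$. Given $G$, these are independent, with mean zero and variance at most $2/3$, and $I_i=\mathbb E[\xi_iy_i\mid G]$. By (3), the agents in $O$ contribute at most
$$\tfrac32\sum_j\mathbb E\Big|\sum_{i\in O}B_{ij}\xi_i\Big|\le2\beta e^{-t^2/4}.\qquad∎$$

### 3.2 From Responsiveness to Revenue

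Given nonnegative weights $w\ne0$, call $v$ *$w$-high* if $\sum_iw_iv_i\ge\frac14\sum_iw_i$. A weighted average of valuations has mean $1/2$ and is at most $1$. So this event has probability at least $1/3$ under every distribution in $\mathcal D$.

**Lemma 2.** *Let $Y\subset\mathbb R^n$ be compact and convex, and let $\pi$ be a positive probability vector. Let $F:\mathbb R^n\to D_\pi^{1/2}Y$ have a bounded continuous Jacobian with nonnegative diagonal. Suppose that, for some $\theta,\tau>0$,*
$$\sum_iv_i^2\,\partial_iF_i(z)\ge\tau\quad\text{whenever $v$ is $w$-high and }\|z\|\le\theta.$$
*Then there is a rule $y:[0,1]^n\to Y$ with $0\le\partial_iy_i\le\theta\sup\partial_iF_i$ and with $\sum_iP_i(v)\ge\theta\tau/25$ at every $w$-high $v$.*

*Proof.* Let $\xi$ have independent coordinates with density $e^{-|s|}/2$. Put
$$z(v)=\tfrac\theta3D_\pi^{1/2}(v+\xi),\qquad y(v)=D_\pi^{-1/2}\,\mathbb EF(z(v))\in Y.$$
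Then $\partial_iy_i(v)=\frac\theta3\mathbb E\,\partial_iF_i(z(v))$. Moving $v_i$ within $[0,1]$ multiplies the density of $z(v)$ by at least $1/e$. Therefore
$$P_i(v)=\int_0^{v_i}s\,\partial_iy_i(s,v_{-i})\,ds\ge\frac{\theta}{6e}\,v_i^2\,\mathbb E\,\partial_iF_i(z(v)).$$
Since $\mathbb E\|z(v)\|^2\le\theta^2/3$, we have $\|z(v)\|\le\theta$ with probability at least $2/3$. Summing over $i$ gives at least $\theta\tau/(9e)\ge\theta\tau/25$. ∎

### 3.3 Agreement by Successive Commitments

The linear rule suggested in Section 2 pushes some efforts outside $[0,1]$, and truncating them can destroy monotonicity. We instead choose efforts by solving a concave program, which makes monotonicity automatic. The program settles the effort profile in rounds, beginning with the directions of largest singular value. Its penalties keep each effort away from its bounds until the rounds in which that effort is needed.

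**Lemma 3.** *There are an absolute constant $c_0>0$, weights $w\ge0$ with $\nu/2\le\sum_iw_i\le\nu$, and a rule $a(v)$ such that $0\le\partial_iy_i\le w_i$ everywhere and $\sum_iP_i(v)\ge c_0\nu$ at every $w$-high $v$.*

*Proof.* By Proposition 1, choose $\pi,\mu$ so that, in the notation of its proof, $\nu/2\le T\le\nu$ and $Q_{jj}=T\mu_j$. Put $w_i=S_{ii}$, so that $\sum_iw_i=T$.

**Step 1: The program.** Let $\lambda_l=32T\cdot16^{1-l}$ for $l=1,\dots,L$, with $L$ so large that $n\lambda_L\le T$. Let $E_l$ be the spectral projection of $Q$ for the interval $(\lambda_{l+1},\lambda_l]$ if $l<L$, and for $[0,\lambda_L]$ if $l=L$. These projections sum to $I$. Write $E_{<l}$ and $E_{\ge l}$ for their partial sums. Define
$$\kappa_{jl}=\frac{\|AE_{\ge l}e_j\|^2}{\lambda_l},\qquad\delta_{jk}=\frac1{T\mu_j}\sum_{l\le k}2^{l-k}\kappa_{jl},\qquad\omega_{jl}=1+\sum_{k=l}^L\delta_{jk},$$
with $\omega_{j,L+1}=1$.

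Every $\sigma\ge0$ satisfies $\sum_{l:\lambda_l\ge\sigma}\sigma^2/\lambda_l\le\frac{16}{15}\sigma$. Expanding $e_j$ in eigenvectors of $Q$ gives $\sum_l\kappa_{jl}\le\frac{16}{15}Q_{jj}$. Hence $1\le\omega_{jl}\le4$, and $\omega_{jl}$ is nonincreasing in $l$.

On $(-1,1)$, let $\phi(r)=r^2/(1-r^2)$. Then $\phi''=(2+6r^2)/(1-r^2)^3$, so
$$2\le\phi''\le8(1+\phi)^3. \tag{4}$$
For $u$ in the open box $\{|u_j|<\sqrt{\mu_j}\ \forall j\}$, put $r_j=u_j/\sqrt{\mu_j}$ and $\Phi_l(u)=\sum_j\omega_{jl}\mu_j\phi(r_j)$.

Let $\mathcal L$ be the linear space of sequences $(u^1,\dots,u^L)$ with $E_ku^l=E_ku^k$ whenever $k\le l$. Thus round $k$ fixes the component along $E_k$ permanently. A *plan* is an element of $\mathcal L$ whose terms all lie in the box. Given $z\in\mathbb R^n$, choose the plan that maximizes
$$\langle z,Au^L\rangle-\sum_l\lambda_l\Phi_l(u^l). \tag{5}$$
The objective is strongly concave and tends to $-\infty$ at the boundary. So the maximizer exists and is unique, and it is smooth in $z$ by the implicit function theorem.

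Set $a_j(z)=(1+r_j^L)/2$. Then $F(z)=D_\pi^{1/2}Ba(z)$ equals a constant plus $\frac12Au^L$. Let $X(z)$ be the Jacobian of $z\mapsto Au^L$.

**Step 2: The Jacobian.** The Hessian of the penalty at the optimum is the positive definite form
$$H(h)=\sum_k\lambda_k\sum_j\omega_{jk}\,\phi''(r_j^k)\,(h_j^k)^2,\qquad h\in\mathcal L.$$
Give $\mathcal L$ the inner product defined by $H$, and let $\mathcal Ah=Ah^L$. Differentiating the first-order condition gives $X=\mathcal A\mathcal A^*$. Equivalently,
$$\zeta^\top X\zeta=\max_{h\in\mathcal L}\{2\langle\zeta,Ah^L\rangle-H(h)\}.$$
By (4), $H(h)\ge2\sum_k\lambda_k\|E_kh^L\|^2\ge2\langle h^L,Qh^L\rangle$. It follows that $0\preceq X\preceq S/2$. In particular, $0\le X_{ii}\le w_i/2$.

**Step 3: Few efforts are near their bounds when needed.** Let
$$J_l=\{j:\phi(r_j^k)>2^{k-l}\text{ for some }k\ge l\}.$$
We claim that
$$\sum_l\sum_{j\in J_l}\kappa_{jl}\le T\|z\|^2. \tag{6}$$

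Put $g_k=E_kA^\top z/\lambda_k$, so that $\sum_k\|g_k\|^2\le\|z\|^2$. On plans, (5) equals $\sum_k\lambda_k[\langle g_k,u^k\rangle-\Phi_k(u^k)]$. At the optimum, put $V_l=\Phi_l(u^l)$ and $\Delta_l=(\Phi_l-\Phi_{l+1})(u^l)\ge0$. Set $u^0=0$ and $V_0=\Delta_0=0$.

For $0\le l<L$, compare the optimum with the plan that replaces every $u^k$, $k>l$, by $u^l$. By strong concavity, the latter is worse by at least $\sum_{k>l}\lambda_k\|u^k-u^l\|^2$. We also have $\langle g,d\rangle-\|d\|^2\le\|g\|^2/4$, and $\Phi_k(u^l)\le V_l-\Delta_l$ for $k>l$. Hence
$$\sum_{k>l}\lambda_kV_k\le\sum_{k>l}\lambda_k\big(V_l-\Delta_l+\tfrac14\|g_k\|^2\big).$$
Let $\bar V_l$ be the average of $(V_k)_{k>l}$ with weights $\lambda_k$. We have shown that
$$\bar V_l\le V_l-\Delta_l+\gamma_l,\qquad\text{where }\gamma_l=\tfrac14\sum_{k>l}16^{\,l+1-k}\|g_k\|^2 .$$

For $1\le l<L$, we have $\bar V_{l-1}=\alpha_lV_l+(1-\alpha_l)\bar V_l$ with $\alpha_l\in[\frac{15}{16},1]$. Thus
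$$\bar V_l-\bar V_{l-1}=\alpha_l(\bar V_l-V_l)\le\gamma_l-\tfrac{15}{16}\Delta_l.$$
Sum over $l$, using $\bar V_0\le\gamma_0$ and $\bar V_{L-1}=V_L\ge\Delta_L$. This gives
$$\tfrac{15}{16}\sum_{l=1}^L\Delta_l\le\sum_{l=0}^{L-1}\gamma_l\le\tfrac4{15}\|z\|^2.$$
By the definition of the weights,
$$T\sum_k\Delta_k=\sum_{j,l}\kappa_{jl}\sum_{k\ge l}2^{l-k}\phi(r_j^k).$$
The inner sum exceeds $1$ when $j\in J_l$. This proves (6).

**Step 4: Counting responsive directions.** Let $\theta=2^{-10}$ and $\|z\|\le\theta$. Let $v$ be $w$-high, and put $D=D_v$. Write $\#(M,s)$ for the number of singular values of $M$ that exceed $s$. Let $\Pi_l$ be the projection onto the coordinates outside $J_l$.

Suppose $x=\Pi_lx$ and $E_{<l}x=0$. The sequence $h$ with $h^k=0$ for $k<l$ and $h^k=x$ for $k\ge l$ lies in $\mathcal L$. By (4),
$$H(h)\le\sum_{k\ge l}\lambda_k\cdot4\cdot8(1+2^{k-l})^3\|x\|^2\le512\lambda_l\|x\|^2.$$
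The rank of $E_{<l}$ is $\#(A,\lambda_l)$. So there is a space of such $x$, of dimension at least $\#(DA\Pi_l,\theta\lambda_l)-\#(A,\lambda_l)$, on which $\|DAx\|>\theta\lambda_l\|x\|$ for $x\ne0$. Since $DXD=(D\mathcal A)(D\mathcal A)^*$, the Courant–Fischer theorem gives
$$\#(DXD,\theta^2\lambda_l/512)\ge\#(DA\Pi_l,\theta\lambda_l)-\#(A,\lambda_l).$$

Now write
$$DA=DA\Pi_l+DAE_{\ge l}(I-\Pi_l)+DAE_{<l}(I-\Pi_l).$$
The second term has squared Frobenius norm at most $\lambda_l\sum_{j\in J_l}\kappa_{jl}$, and the third has rank at most $\#(A,\lambda_l)$. Weyl's inequality states that $\#(M+M',s+s')\le\#(M,s)+\#(M',s')$. Combining it with $\#(M,s)\le\|M\|_F^2/s^2$, we get
$$\#(DXD,\theta^2\lambda_l/512)\ge\#(DA,2\theta\lambda_l)-2\,\#(A,\lambda_l)-\frac1{\theta^2\lambda_l}\sum_{j\in J_l}\kappa_{jl}. \tag{7}$$

For any $n$-by-$n$ matrix $M$ and any $\alpha>0$, summing a geometric series for each singular value gives
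$$\frac{\|M\|_*}{16\alpha}-n\lambda_L\ \le\ \sum_l\lambda_l\,\#(M,\alpha\lambda_l)\ \le\ \frac{2\|M\|_*}{\alpha}.$$
The left inequality requires that no singular value exceed $16\alpha\lambda_1$. This holds for $M=DA$ and $\alpha=2\theta$, where $16\alpha\lambda_1=T$. Also $\|DA\|_*=\|DS\|_*\ge\operatorname{tr}(DS)\ge T/4$.

Multiply (7) by $\lambda_l$, sum over $l$, and use (6):
$$\frac{1024}{\theta^2}\operatorname{tr}(DXD)\ge(8T-T)-4T-T=2T.$$
Hence $\sum_iv_i^2\,\partial_iF_i(z)\ge2^{-30}T$. Lemma 2 completes the proof. The effort rule is the average of $a(z(v))$ over the noise in that lemma. ∎

### 3.4 Completing the Proofs

*Proof of Theorem 1.* Multiply the rule of Lemma 3 by $\min\{1,W/\nu\}$ and charge (1). The exposure is at most $W$, and the expected revenue is at least $\frac13c_0\min\{\nu,W\}$.

For the upper bound, choose an admissible $\Gamma$ with $\sum_js_j\le2\nu$. The variables $Z_j=B_j^\top\Gamma^{-1}G$ are $N(0,s_j^2)$, so
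$$\mathbb E\langle\Gamma^{-1}G,Ba(v)\rangle=\sum_j\mathbb E[Z_ja_j]\le2\nu.$$
Apply Lemma 1 with $t^2=4\log(e+\min\{W,\beta\}/\nu)$. ∎

*Proof of Theorem 2.* (i) Let $a^0$ be the rule of Lemma 3. For $x\in[0,1]^n$, let $\bar x$ be its $w$-weighted mean, and put $\chi(x)=\max\{0,\min\{1,4\bar x-1\}\}$. Define
$$a^1(x)=\chi(x)\big[(1-\tfrac\varepsilon2)\mathbf 1+\tfrac\varepsilon2a^0(x)\big].$$
This rule is monotone. Let $P^0$ and $P^1$ be the payments (1) for the two rules. Since $\chi$ is nondecreasing and benefits are nonnegative, $P_i^1\ge\frac\varepsilon2\chi P_i^0$. So $\sum_iP_i^1\ge\frac\varepsilon2\chi c_0\nu$ everywhere.

By (2), agent $i$'s benefit varies with $x_i$ by at most $w_i+4\nu w_i/\sum_kw_k$. So the exposure of $P^1$ is at most $5\nu$.

Let $\delta=2n/(\varepsilon c_0\nu)$, and take $C=10/c_0$ in the statement, so that $\delta\le\varepsilon/2$. The agreement uses $a(v)=a^1(x)$, where $x_i=\min\{1,v_i/\delta\}$. Its payments (1) equal $\delta P_i^1(x)$. They total at least $\chi n\ge\sum_ja_j$, so the agreement is self-financing. Its exposure is at most $5\delta\nu=Cn/\varepsilon$.

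Since $\mathbb E(1-\bar x)=\delta/2$, we have $\chi=1$ with probability at least $1-\delta$. Hence $\mathbb Ea_j\ge1-\varepsilon$, and expected benefits are at least $(\frac12-\varepsilon)\sum_{ij}B_{ij}$. Burdens are at most $Cn/\varepsilon\le\varepsilon\nu\le\varepsilon\sum_{ij}B_{ij}$. The first best is at most $\frac12\sum_{ij}B_{ij}$, which gives the welfare claim.

(ii) Total effort is at most revenue, so the first bound follows from the proof of Theorem 1.

If $B$ is homogeneous, the proof of Proposition 1 gives an admissible $\Gamma$ with every $s_j\le2\bar\nu$. Lemma 1 and self-financing imply
$$\tfrac12\mathbb E\sum_ja_j\le\sum_j\mathbb E\big(3tZ_j-\tfrac12\big)_++Kne^{-t^2/2}.$$
For $U\sim N(0,\sigma^2)$, we have $\mathbb E(U-\frac12)_+\le\sigma e^{-1/(8\sigma^2)}$. Taking $t=\bar\nu^{-1/2}$ bounds average effort by $(12+2K)e^{-1/(288\bar\nu)}$ when $\bar\nu\le1$. For $\bar\nu>1$, that bound is trivial. ∎

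## 4. Arbitrary Benefit Functions

Now let $i$'s payoff be $v_ig_i(a)-p_i$, where $g$ is any continuous nonnegative function on any compact set of outcomes. Actions may be multidimensional, and no concavity or separability is assumed. Agreements may use lotteries, with payoffs and budgets evaluated in expectation over the lottery. The feasible benefit vectors then form the convex hull $Y$ of the range of $g$. Let $R(Y)$ be the revenue guarantee with unlimited exposure.

Let $\operatorname{cov}(K,s)$ be the least number of closed Euclidean balls of radius $s$ that cover $K$. Define
$$\eta(Y)=\sup_\pi\ \sup_{s>0}\ s\log\operatorname{cov}(D_\pi^{1/2}Y,s),$$
where $\pi$ ranges over probability vectors. Here $s$ is a resolution, measured in root-mean-square benefit. The logarithm counts the information needed to describe an outcome at that resolution.

**Theorem 3.** *For every such environment,*
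$$c\,\eta(Y)\le R(Y)\le C\,\eta(Y)\log^3(2n).$$

Suppose the outcomes are effort profiles in $[0,1]^n$ and $g(0)=0$. If $\eta(Y)\ge Cn/\varepsilon^2$, a self-financing agreement can implement any chosen profile with probability at least $1-\varepsilon$. To see this, use the rule constructed below as $a^0$ in the proof of Theorem 2(i), replace $\mathbf 1$ by the chosen profile, and read mixtures as lotteries. Conversely, no self-financing agreement guarantees average effort above $C\eta(Y)\log^3(2n)/n$.

### 4.1 Proof of Theorem 3

Let $Z$ be a standard Gaussian vector in $\mathbb R^n$. We use three standard results; see Pisier (1989, Chapters 2 and 5).

**Fact 2.** (a) *(Sudakov; Dudley.)* For nonempty bounded $K\subset\mathbb R^n$ and $s>0$,
$$c\,s\sqrt{\log\operatorname{cov}(K,s)}\le\mathbb E\sup_{y\in K}\langle Z,y\rangle\le C\int_0^\infty\sqrt{\log\operatorname{cov}(K,r)}\,dr.$$
(b) *(Pisier's $K$-convexity bound.)* If a measurable function $\psi$ takes values in the unit ball of a norm $|\cdot|$ on $\mathbb R^n$, and $M=\mathbb E[\psi(Z)Z^\top]$, then $\mathbb E|MZ|\le C\log(2n)$.

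If $Y$ is a point, then $R(Y)=\eta(Y)=0$, so assume it is not.

**The lower bound.** Averaging $\pi$ with the uniform vector lowers the inner supremum in $\eta$ by at most a factor $\sqrt2$. So there is a positive $\pi$ such that $\tilde Y=D_\pi^{1/2}Y$ has
$$m:=\sup_ss\log\operatorname{cov}(\tilde Y,s)\ge\eta(Y)/2.$$
Pick $\rho$ with $\log\operatorname{cov}(\tilde Y,\rho)\ge m/(2\rho)$. Cover $\tilde Y$ by at most $e^{m/(4\rho)}$ balls of radius $4\rho$. One of them, centered at $y^0$, meets $\tilde Y$ in a convex set $Y'$ with $\log\operatorname{cov}(Y',\rho)\ge m/(4\rho)$. By Sudakov's inequality, $\mathbb E\sup_{Y'}\langle Z,y\rangle\ge2b$, where $b=c_1\sqrt{m\rho}$ and $c_1$ is absolute.

Let $\lambda=8\rho^2/b$, and let $\psi(\zeta)$ be the point of $Y'$ nearest to $y^0+\lambda\zeta$. It maximizes $\langle\zeta,y\rangle-\|y-y^0\|^2/(2\lambda)$ over $Y'$. The subtracted term is at most $b$, so $\mathbb E\langle Z,\psi(Z)\rangle\ge b$.

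Projection onto a convex set is monotone and nonexpansive. So $F(z)=\mathbb E\psi(Z+z)$ is smooth and $\lambda$-Lipschitz, with
$$\partial_iF_i(z)=\mathbb E[Z_i\psi_i(Z+z)]\ge0.$$
Put $w_i=\partial_iF_i(0)$. Then $\sum_iw_i\ge b$, and by Jensen's inequality every $w$-high $v$ has $\sum_iv_i^2w_i\ge b/16$. Moreover,
$$\sum_iv_i^2\big(w_i-\partial_iF_i(z)\big)\le\mathbb E\sup_{y\in K}\langle Z,y\rangle,\qquad K=D_v^2\{d\in\tilde Y-\tilde Y:\|d\|\le\lambda\|z\|\}.$$
Here $\log\operatorname{cov}(K,r)\le4m/r$, and it vanishes for $r\ge\lambda\|z\|$. By Dudley's inequality, the right side is at most $C\sqrt{m\lambda\|z\|}$. This is at most $b/32$ when $\|z\|\le\theta:=c_2b/\rho$, for a small absolute $c_2$.

Lemma 2 now applies with $\tau=b/32$. It gives $R(Y)\ge cb^2/\rho\ge c\,\eta(Y)$.

**The upper bound.** Fix $\delta>0$. Let $K$ be the closed $\delta$-neighborhood of $Y-Y$, and let $h_K$ be its support function. For $G\sim N(0,\Gamma)$, the quantity $\mathbb Eh_K(\Gamma^{-1}G)$ tends to infinity as $\Gamma$ becomes singular. So it attains a minimum $f^*$ over admissible $\Gamma$.

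Taking $\pi=e_i$ shows that the range of $y_i$ on $Y$ has length at most $C\eta(Y)$. By Fact 1, every agreement has exposure at most $Cn\,\eta(Y)$. Apart from its bound involving $\beta$, Lemma 1 did not use linearity. With $t^2=2\log(2n)$, it gives
$$R(Y)\le Cf^*\sqrt{\log(2n)}+C\eta(Y). \tag{8}$$

To bound $f^*$, write the minimizer as $\Gamma=\Lambda\Lambda^\top$. Put $G=\Lambda Z$, $\zeta=\Lambda^{-\top}Z$, and $\psi=\nabla h_K(\zeta)$, which is defined almost surely and lies in $K$.

Perturb $\Lambda$ to $(I+\varepsilon M)\Lambda$. The objective has derivative $-\operatorname{tr}(M\,\mathbb E[\psi\zeta^\top])$, and $\Gamma_{ii}$ has derivative $2(M\Gamma)_{ii}$. The constraints involve distinct nonzero rows of $\Lambda$, so their gradients are independent. Hence there are Kuhn–Tucker multipliers $\alpha\ge0$ with
$$\mathbb E[\psi\zeta^\top]=2\Gamma D_\alpha.$$
Taking traces and using complementary slackness gives $f^*=2\sum_i\alpha_i$. So $\pi=2\alpha/f^*$ is a probability vector, the matrix $\tilde\Gamma=D_\pi^{1/2}\Gamma D_\pi^{1/2}$ has trace $1$, and
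$$\mathbb E[\psi Z^\top]\,Z=f^*\,\Gamma D_\pi G.$$

By Fact 2(b) and Markov's inequality, the vector $U=D_\pi^{1/2}\Gamma D_\pi G\sim N(0,\tilde\Gamma^3)$ lies in $(C\log(2n)/f^*)D_\pi^{1/2}K$ with probability at least $1/2$.

Let $\gamma_1\ge\dots\ge\gamma_n$ be the eigenvalues of $\tilde\Gamma$. They sum to $1$, so $k\gamma_k\ge1/(2\log(2n))$ for some $k$. Project $U$ onto the top $k$ eigenvectors and bound its density by the maximum. This shows that any ball of radius $r$ contains $U$ with probability at most $(er^2/(k\gamma_k^3))^{k/2}$. For $r=\sqrt k\,\gamma_k^{3/2}/7$, that probability is at most $4^{-k}$. After rescaling, we obtain an $s$ with
$$\operatorname{cov}(D_\pi^{1/2}K,s)\ge2^k,\qquad ks\ge\frac{cf^*}{\log^{5/2}(2n)}.$$

If $s>\delta$, then $\operatorname{cov}(D_\pi^{1/2}K,s)\le\operatorname{cov}(D_\pi^{1/2}Y,(s-\delta)/2)^2$, so $k(s-\delta)\le6\eta(Y)$. In either case, $ks\le6\eta(Y)+n\delta$. Substitute the resulting bound on $f^*$ in (8) and let $\delta\to0$. ∎

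## 5. Concluding Discussion

Most of the theory of free riding concerns a single public good. With independent valuations, Mailath and Postlewaite (1990) show that provision vanishes when cost is proportional to population, while Hellwig (2003) shows that efficiency is approached when cost is fixed. Xi and Xie (2021) locate the boundary at costs of order $\sqrt n$, using dominant strategies and a budget that holds in expectation. The benchmark $\beta$ is the network form of that rate. When the budget must hold in every state, Kuzmics and Steg (2017) and Kunimoto and Zhang (2021) obtain strongly negative results. Theorem 2 shows that this pessimism extends to networks of low capacity and fails for those of high capacity.

The closest prior work is on robust design. Our treatment of unknown correlation follows Carroll (2017). Zhang (2022) finds maxmin dominant-strategy mechanisms for one public good, with two agents and in a special many-agent case. Brooks and Du (2023) obtain welfare guarantees for one public good across information structures. These papers give exact solutions, whereas we determine orders of magnitude for all networks and all benefit functions. Our positive result also differs from linking decisions as in Jackson and Sonnenschein (2007), which averages many independent valuations of one agent. Here each agent has a single valuation, and all the leverage comes from differences in who benefits from what.

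Several tools come from differential privacy. Factorization norms and their weighted trace-norm duals, close relatives of Proposition 1, appear in Edmonds, Nikolov and Ullman (2020) and Nikolov and Tang (2024). Lemma 1 adapts the fingerprinting method of Bun, Ullman and Vadhan (2014), developed geometrically by Lyu and Talwar (2024). Combining an extremal covariance with $K$-convexity, as in Section 4.1, is a standard device of convex geometry (Pisier, 1989). For a graph, $\|B\|_*$ is the energy introduced by Gutman (1978). To our knowledge, the link between these quantities and incentives is new, as is the construction in Lemma 3.

The results have limits. The constants are far from optimized, and we do not know whether the logarithm in Theorem 1 is needed when exposure is unlimited. The impossibility results apply without transfers and to richer private information. The constructions, however, use a numeraire, may discard surplus revenue, and take the network as known. Whether high-capacity networks can sustain strategy-proof cooperation by favor-trading alone remains open.
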